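\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Lossless Perfect Simulation of Processes With Long Memory:\\ Finitary Isomorphism up to the Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a chain of infinite order on a finite alphabet, with continuity rates $v_k$. We prove that if $\sum_{k\le n}v_k^2=o(\log n)$ along a subsequence, then the stationary chain is finitarily isomorphic to an i.i.d.\ process. Thus it can be perfectly simulated from a finite-valued source of exactly the same entropy, and the source can be recovered from the sample by an algorithm of the same kind. The condition holds for square-summable rates and for $v_k=o(k^{-1/2})$, and the exponent $1/2$ cannot be lowered. No monotonicity, regeneration or Harris condition is assumed, and some transitions may be forbidden. The result extends the Keane--Smorodinsky theorem from Markov chains to processes with non-summable memory.
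\end{abstract}

\section{Introduction}

Coupling from the past, introduced by Propp and Wilson \cite{PW} for Markov chains, was carried over to chains of infinite order by Comets, Fern\'andez and Ferrari \cite{CFF}. Their regenerative scheme has since been relaxed in several directions \cite{Gallo,DP,DLL}. In particular, Garivier \cite{Garivier} gave an algorithm based on coalescence alone, which needs no Harris condition. Gallo and Takahashi \cite{GT} showed that for attractive continuous kernels, uniqueness of the stationary law is enough for perfect simulation. For general kernels, however, the guarantees that these works express through the continuity rates $v_k$ stop at rates of order $1/k$.

Uniqueness is known much further. It holds when $\sum v_k^2<\infty$ \cite{JO}, when $v_k=o(k^{-1/2})$ \cite{JOP}, and when $\limsup\sqrt k\,v_k<2$ \cite{BCJO}. It can fail for every exponent smaller than $1/2$ \cite{BHS}. Johansson, \"Oberg and Pollicott \cite{JOP} also proved that the chain is isomorphic to an i.i.d.\ process when $v_k=o(k^{-1/2})$. Their isomorphism comes from Ornstein's theory. It may need the whole input to produce one symbol, so it is not a simulation algorithm.

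A \emph{finitary isomorphism} has both qualities. It computes each symbol of the chain from finitely many i.i.d.\ symbols, and each i.i.d.\ symbol from finitely many symbols of the chain. Keane and Smorodinsky \cite{KS1,KS2} constructed such maps for mixing finite Markov chains. Rudolph \cite{R1,R2} gave an abstract criterion and treated countable Markov chains with exponential return times (see also \cite{Spinka}). Smorodinsky \cite{Sm} treated finitely dependent processes. The property is strictly stronger than perfect simulation: Gabor \cite{Gabor} found a finitary image of an i.i.d.\ process that is not finitarily isomorphic to any i.i.d.\ process.

This paper proves that chains of infinite order are finitarily isomorphic to i.i.d.\ processes throughout the range $v_k=o(k^{-1/2})$, and in fact under a weaker averaged condition. The Keane--Smorodinsky construction cuts both processes at common markers, across which they are conditionally independent. Our chains offer no such markers, and two ideas replace them.

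The first is a coupling of \emph{all} pasts whose cost is governed by $\sum v_k^2$ instead of $\sum v_k$. It rests on the fact that one short random list of samples can contain an exact sample of every law in a $\chi^2$-ball, however many laws there are. The second is a class of block-by-block couplings of the chain with the source, in which a visible word resets the \emph{support} of the future, though not its law. This class is stable under refinement in either direction.

Several ingredients are borrowed. The alternation between the two directions and the use of a marriage lemma come from \cite{KS1}. The coupling of two pasts over growing blocks comes from \cite{JOP}, and the splitting of a kernel into a finite-memory part and a remainder from \cite{Kalikow,CFF}. Words with undetermined letters are those of bounding chains \cite{Huber}.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:abs} states the theorem and reduces it to a refinement step. Section~\ref{sec:all} constructs the coupling of all pasts, and Section~\ref{sec:ref} carries out the refinement. Section~\ref{sec:ex} gives an example and discusses the limits of the result. The technical lemmas are proved in the Appendix.

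\section{Notation and definitions}\label{sec:not}

\subsection{Histories and kernels}
Let $G$ be a finite alphabet with $|G|\ge2$. It is the vertex set of a \emph{primitive} directed graph: for some $L$, any two vertices are joined by a path of exactly $L$ edges. Words, sequences and \emph{histories} $w=(\dots,w_{-2},w_{-1})$ are always paths of this graph. Concatenation is written $wx$. A sequence $x$ \emph{ends with} the word $u$ at time $t$ if $x_{t-|u|+1:t}=u$. A set of histories is \emph{clopen} if membership depends on finitely many letters.

A \emph{kernel} assigns to each history $w$ a probability $P(\cdot|w)$ on $G$ that is positive exactly on the successors of $w_{-1}$. The complete graph gives the positive kernels. We write $P_w(x)$ for the probability that the chain started from $w$ begins with the word $x$. For $k,n\ge1$, put
\[
v_k=\sup\Big\{\frac{P(a|w)}{P(a|w')}-1:\ w_{-k:-1}=w'_{-k:-1},\ P(a|w')>0\Big\},\qquad S(n)=\sum_{k=1}^n v_k^2 .
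\]
Our standing assumption is
\begin{equation}\tag{H}\label{H}
\liminf_{n\to\infty}\frac{S(n)}{\log n}=0 .
\end{equation}
Fix an infinite set $\NN$ of integers along which this ratio tends to $0$.

Since $(v_k)$ is non-increasing, $kv_k^2\le S(k)$ and $S(2n)\le2S(n)$. Hence $v_k\to0$, the kernel is continuous, and its non-zero values are at least some $p_*>0$. Every cycle of the graph meets a vertex with two successors, so long words have uniformly small probability.

A stationary law is \emph{compatible} with $P$ if $P$ is a version of its conditional probabilities given the past. Such laws exist, and their ergodic components are compatible \cite{Walters}. They charge every word, and their entropy $-\E\log P(X_0|X_{<0})$ is positive. A positive probability vector $q$ on a finite set $G'$ is regarded as a kernel on the complete graph, with $v_k=0$.

\subsection{Finitary isomorphisms}
Let $\Phi$ be a measurable, shift-equivariant map carrying one stationary law to another. It is \emph{finitary} if almost every input lies in a finite cylinder on which $\Phi(\cdot)_0$ is almost surely constant. It is a \emph{finitary isomorphism} if it also has an almost sure inverse that is finitary. Compositions of finitary isomorphisms are finitary isomorphisms.

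\subsection{Regular functions}
Let $f\ge0$ be defined on a closed set of histories, or of pairs of histories. We call $f$ \emph{regular} if there are constants $C$ and $M$ such that
\[
f(\omega)\le(1+Cv_k)f(\omega')\quad\text{whenever $\omega,\omega'$ share their last $k\ge M$ letters.}
\]
The number $M$ is a \emph{memory} of $f$. Whether $f(\omega)=0$ depends only on the last $M$ letters. Regularity is preserved by sums, products, quotients, appending a fixed word to the argument, and gluing along finitely many clopen sets. A strictly positive real linear combination of regular functions is also regular, because it is bounded below by compactness.

\subsection{Summaries}
A \emph{summary} is a function $\pi$ of the history that depends on finitely many letters. It turns a sequence $x$ into the sequence $\bar x_t=\pi(x_{\le t})$. Given a stationary law, $h(\pi)$ denotes the entropy of the process $(\bar X_t)$. The first lemma says that a summary of deficient entropy can absorb almost all of any further local information and remain deficient.

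\begin{lemma}\label{lem:thin}
Let $\nu$ be ergodic with entropy $h>0$, let $\pi$ and $D$ be summaries with $h(\pi)<h$, and let $\eps>0$. There is a clopen set $Z$ of histories with $\nu(Z)\le\eps$ such that the summary equal to $\pi$ on $Z$ and to $(\pi,D)$ off $Z$ has entropy less than $h$.
\end{lemma}

\begin{lemma}\label{lem:typ}
Suppose that $P$ has a unique compatible stationary law, of entropy $h$. Let $\pi$ be a summary and $\gamma>0$. There are sets $\T_N$ of at most $e^{(h(\pi)+\gamma)N}$ words such that the chain started from $w$ satisfies
\[
\bar X_{1:N}\in\T_N\quad\text{and}\quad P_w(X_{1:N})\le e^{-(h-\gamma/2)N}
\]
with probability tending to $1$ as $N\to\infty$, uniformly in $w$.
\end{lemma}

\section{Abstract description of the simulation scheme}\label{sec:abs}

\subsection{Main result}

\begin{theorem}\label{thm}
Under \eqref{H}, there is a unique stationary law $\nu$ compatible with $P$. It is finitarily isomorphic to every finite-valued i.i.d.\ process of the same entropy.
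\end{theorem}

\begin{remark}\rm
Condition \eqref{H} holds if $v_k=o(k^{-1/2})$, and hence if $\sum v_k^2<\infty$. It also holds if $\sum_n\exp(-c\sum_{k\le n}v_k)=\infty$ for some $c>0$, since then $v_k\to0$ and $\sum_{k\le n}v_k\le(2/c)\log n$ infinitely often. For our kernels, this includes the condition $\sum_m\prod_{k\le m}A_k^-=\infty$ of \cite{CFF}, written in the notation of \cite{Garivier}, because $1-A_k^-\ge p_*v_k$.
\end{remark}

\begin{remark}\rm
Suppose that the graph is irreducible of period $d$, and is not a single cycle. Read the chain in blocks of length $d$ starting in a fixed cyclic class. This gives a kernel on a primitive graph with rates $O(v_k)$, to which Theorem~\ref{thm} applies. Each letter reveals its class, so the chain is finitarily isomorphic to the product of an i.i.d.\ process and a rotation on $d$ points. Entropy and period are therefore complete invariants under \eqref{H}, as they are for Markov chains \cite{KS2}.
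\end{remark}

We shall couple the chain $X$ with an i.i.d.\ process $Y$ under stronger and stronger local constraints, until each process determines the other.

\subsection{A first coupling}\label{sec:first}
Let $\omega=(w,z)$ denote a pair of histories, for $X$ and for $Y$. A \emph{tile} is a pair of words of the same positive length. Given laws $\lambda(\cdot|\omega)$ on tiles, the \emph{run} from $\omega$ draws a tile $\tau$ from $\lambda(\cdot|\omega)$, then a tile from $\lambda(\cdot|\omega\tau)$, and so on. If a tile occupies the times $t+1,\dots,t+\ell$, its \emph{interior} consists of $t+1,\dots,t+\ell-1$.

Fix a vertex $o$ and a simple cycle through $o$, written as a word $\alpha$ of length $p$ that ends with $o$. A \emph{successor map} sends each vertex to one of its successors. Choose a successor map $\phi$ that does not use all the edges of the cycle. Choose successor maps $\phi_1,\dots,\phi_L$ with $\phi_1\circ\dots\circ\phi_L\equiv o$; for this, let $\phi_i$ move, whenever possible, to a vertex from which $o$ can be reached in exactly $i-1$ steps. Set $\phi_i=\phi$ for $i>L$.

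Let $q$ be a positive probability on $G'=\{0,1,\dots,d\}$ such that
\begin{equation}\label{eq:q}
d>L\quad\text{and}\quad p\,(1-q(0))<p_*^{\,p}.
\end{equation}
Put $k_0=L+2$, and define $\lambda_0(\cdot|w,z)$ as follows.
\begin{itemize}
\item If $w$ ends with $\alpha^{k_0}$, the tile has length $p$ and its $Y$-word has law $q^{\otimes p}$. If this word is not $0^p$, then $X$ follows $\phi$ for $p$ steps.
\item Otherwise the tile has length $1$ and its $Y$-letter $i$ has law $q$. If $i\ne0$, the $X$-letter is $\phi_i(w_{-1})$.
\end{itemize}
In both cases, when the $Y$-word is zero, the $X$-word is drawn so that its overall law is $P_w$. By \eqref{eq:q} this is possible, and every $X$-word that can follow $w$ has positive probability together with the zero word.

Let $\eta$ be the $Y$-word made of $(k_0+1)p$ letters $d$ followed by the letters $L,L-1,\dots,1$.

\begin{lemma}\label{lem:anchor}
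There is a word $\beta$ with $|\beta|=|\eta|$ such that the following holds for occurrences of words within any run of $\lambda_0$. No time at which $X$ ends with $\alpha^{k_0}$, or $Y$ ends with $\eta$, is interior to a tile. Moreover, for every $m\ge1$,
\begin{equation}\label{eq:force}
\begin{aligned}
X\text{ ends with }\alpha^{k_0+m}&\ \Longrightarrow\ Y\text{ ends with }0^{mp},\\
Y\text{ ends with }\eta^{m+1}&\ \Longrightarrow\ X\text{ ends with }\beta^m .
\end{aligned}
\end{equation}
\end{lemma}

\subsection{Constraints and couplers}
A \emph{constraint} $\C$ consists of a summary $\pi$ for $X$, a summary $\pi'$ for $Y$, and a relation $\R$ between their values. A pair of sequences or histories \emph{satisfies} $\C$ if $(\bar x_t,\bar y_t)\in\R$ at all times $t$.

We say that $x$ \emph{certifies} $y_0$ under $\C$ if, for some $n$, all pairs $(x',y)$ that satisfy $\C$ and have $x'_{-n:n}=x_{-n:n}$ share the same $y_0$. Certification of $x_0$ by $y$ is defined symmetrically.

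\begin{defi}
A \emph{coupler} consists of a constraint $\C$, a non-empty set
\[
\L=\{\omega\in\O:\ \omega\text{ satisfies }\C\}\quad\text{with $\O$ clopen},
\]
and laws $\lambda(\cdot|\omega)$, $\omega\in\L$, on tiles of bounded length, such that:
\begin{itemize}
\item[\rm(C1)] each $\lambda(\tau|\cdot)$ is regular, and $\lambda(\tau|\omega)>0$ implies $\omega\tau\in\L$;
\item[\rm(C2)] in the run from any $(w,z)\in\L$, the process $X$ is the chain started from $w$, and $Y$ is i.i.d.\ with law $q$;
\item[\rm(C3)] for all large $m$, the constraint implies \eqref{eq:force}, and no time at which $X$ ends with $\alpha^m$ or $Y$ ends with $\eta^m$ is interior to a tile of a run.
\end{itemize}
\end{defi}

Note that \eqref{eq:force} for one $m$, at all times, implies it for all larger $m$. Condition (C2) has a local form. By induction on the number of letters, its first half is equivalent to
\begin{equation}\label{eq:local}
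\sum_{(x,y):\ x\text{ is a prefix of }u}\frac{\lambda((x,y)|\omega)}{P_w(x)}=1
\end{equation}
for all $\omega=(w,z)\in\L$ and all long words $u$ that can follow $w$. The second half has the same form. Thus (C2) involves only the two marginals of each $\lambda(\cdot|\omega)$. The identities \eqref{eq:local} remain true when a tile is replaced by a run stopped after a bounded, possibly random, number of tiles.

The laws $\lambda_0$ give a coupler. Fix $m$, and let $\C$ be \eqref{eq:force}, with the four indicators appearing there as summaries. Take $M$ larger than the lengths of the words in \eqref{eq:force}. Let $\O$ consist of the pairs whose last $M$ letters are the last $M$ letters of some finite run of $\lambda_0$. The support of $\lambda_0$ depends only on these letters, so Lemma~\ref{lem:anchor} gives (C1) and (C3). Condition (C2) holds by construction.

\subsection{Convergence}
Section~\ref{sec:cond} uses this first coupler to prove the following.

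\begin{prop}\label{prop:uniq}
There is a unique stationary law $\nu$ compatible with $P$. In particular, $\nu$ is ergodic.
\end{prop}

Let $h$ be the entropy of $\nu$. From now on $q$ satisfies \eqref{eq:q} and has entropy $h$. To obtain such a $q$, take $1-q(0)$ so small that its binary entropy is less than $h$, take $d$ large, and distribute the mass $1-q(0)$ by the intermediate value theorem.

Every coupler yields a stationary coupling of $\nu$ and $q^{\otimes\Z}$ that satisfies $\C$. Indeed, take a weak limit of Ces\`aro averages of the shifts of a run. Its first marginal is compatible with $P$ by continuity, and so equals $\nu$.

Call a coupler \emph{loose} if both of its summaries have entropy less than $h$. The first coupler is loose for large $m$, because its summaries then indicate rare events.

\begin{prop}\label{prop:refine}
Given a loose coupler and $\eps>0$, there is a loose coupler whose constraint implies the given one, and under which $X$ certifies $Y_0$ with $\nu$-probability at least $1-\eps$. The same holds with the two processes exchanged.
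\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Apply Proposition~\ref{prop:refine} in alternating directions with $\eps\to0$. This gives constraints $\C_1,\C_2,\dots$, each implying the previous one, and stationary couplings $\mu_i$ satisfying $\C_i$. Constraints define closed sets, so a weak limit point $\mu$ of the $\mu_i$ satisfies them all.

For $\nu$-almost every $x$, each $y_t$ is certified under some $\C_i$. Let $\Phi(x)_t$ be the certified value. Define $\Psi(y)$ symmetrically. Both maps are equivariant and finitary, and $\mu$-almost surely $y=\Phi(x)$ and $x=\Psi(y)$. Thus $\nu$ is finitarily isomorphic to $q^{\otimes\Z}$. Finally, any two finite-valued i.i.d.\ processes of equal entropy are finitarily isomorphic \cite{KS1}.
\end{proof}

The simulation algorithm is now simple to state. Draw $Y_{-i:i}$ for $i=1,2,\dots$, and stop when $\C_i$ leaves only one possible value for $X_0$. Each $\C_i$ is a finite table, so each test is a finite computation. The same procedure, applied to $X$, returns $Y_0$.

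\section{Coupling all pasts at once}\label{sec:all}

\subsection{Arrays}
For laws with the same finite support, put $\chi(\mu,\mu')=\sum_x\mu(x)^2/\mu'(x)$. This quantity does not increase under mappings. It also obeys a chain rule: if two sequential experiments have $\chi\le K_j$ at step $j$ after every common beginning, then their joint laws have $\chi\le\prod_jK_j$.

An \emph{array} is a family $(Q_i)_{i\in I}$ of laws with full support on a finite product $E_1\times\dots\times E_n$. The set $I$ is arbitrary. A \emph{prefix} is an index followed by some symbols, $(i,\xi_1,\dots,\xi_j)$. Two prefixes of the same length \emph{agree to depth} $k\le j$ if their last $k$ symbols coincide; their indices may differ. The array has \emph{moduli} $(s_k,u_k)_{0\le k<n}$ if the conditional laws $\mu,\mu'$ of the next symbol, given two prefixes that agree to depth $k$, always satisfy
\[
\chi(\mu,\mu')\le e^{s_k}\quad\text{and}\quad\mu\le e^{u_k}\mu' .
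\]
We write $s=\sum_ks_k$. The next lemma couples two prefixes.

\begin{lemma}\label{lem:two}
Given any two prefixes of the same length, the conditional laws of the next $m$ or fewer symbols can be coupled with expected Hamming distance at most
\[
D(m)=2\sqrt m\,\exp\Big(4s+4\sqrt{s\log_2(4m)}\Big).
\]
\end{lemma}

There are far too many pasts for a union bound. The following lemma replaces them by a short list.

\begin{lemma}\label{lem:list}
For each $K\ge1$ there is a random integer $\ell\ge1$, with $\P(\ell>m)\le10K/\sqrt m$ for all $m\ge1$, that has the following property. Let $\zeta^1,\zeta^2,\dots$ be i.i.d.\ with law $\mu$, independent of $\ell$. If $\chi(\mu,\mu')\le K$ and $\chi(\mu',\mu)\le K$, then one can select at random, from $\{\zeta^1,\dots,\zeta^\ell\}$, an element whose law is exactly $\mu'$.
\end{lemma}

\subsection{The simultaneous coupling}
A \emph{pattern} is a word in which some symbols are replaced by stars. A random pattern \emph{hosts} a law $Q$ if it can be coupled with a sample of $Q$ that agrees with it off the stars.

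\begin{prop}\label{prop:all}
For each $\eps\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Suppose that an array has $n\ge n_0$, $s\le c\log n$, and $u_k\le n^{-2/5}$ for $k\ge\eps n/5$. Then a single random pattern, with at most $\eps n$ stars on average, hosts every $Q_i$.
\end{prop}

\begin{proof}
Put $\rho=\eps/5$, $R=\lceil\rho n\rceil$ and $b=\lfloor n^{1/3}\rfloor$. Cut the positions after the first $R$ into blocks of $b$ symbols, the last block possibly being shorter.

\emph{Splitting.} For each block $j$ and each value $u$ of the $R$ preceding symbols, let $\widetilde Q_j(\cdot|u)$ be the conditional law of the block given one fixed prefix ending with $u$. If $Q$ is its conditional law given any prefix ending with $u$, then $\widetilde Q_j(\cdot|u)\le e^{bu_R}Q$, and $bu_R\le n^{-1/15}$. For large $n$ we may therefore write
\[
Q=(1-\rho)\widetilde Q_j(\cdot|u)+\rho\widehat Q,
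\]
where $\widehat Q$ is a probability and $\widehat Q\ge Q/2$. For two such laws $Q,Q'$ with the same $u$, we have $\widehat Q-\widehat Q'=(Q-Q')/\rho$. Hence
\begin{equation}\label{eq:res}
\chi(\widehat Q,\widehat Q')\le1+\frac2{\rho^2}\big(\chi(Q,Q')-1\big)\le\chi(Q,Q')^{2/\rho^2}.
\end{equation}

\emph{Shared randomness.} Independently for each block $j$, draw:
\begin{itemize}
\item a reference word $\xi_j^*$ from one fixed conditional law of the block;
\item for each $u$, a word $F_j(u)$ of law $\widetilde Q_j(\cdot|u)$, at expected Hamming distance at most $D(b)$ from $\xi_j^*$, as allowed by Lemma~\ref{lem:two};
\item an independent flag, which declares the block \emph{free} with probability $\rho$.
\end{itemize}
Let $V$ denote all these variables. Given $V$, define a law $Q_i^V$ sequentially. Draw the first $R$ symbols from $Q_i$. Fill a free block from the law $\widehat Q$ attached to the current prefix. Fill any other block $j$ with $F_j(u)$, where $u$ consists of the last $R$ symbols.

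The prefix before block $j$ is independent of the variables drawn for that block, so $\E Q_i^V=Q_i$. For fixed $V$, the laws $Q_i^V$ have a common support. Two prefixes with the same $k$ symbols agree to depth $k$, whatever their indices. The chain rule and \eqref{eq:res} thus give
\[
\chi(Q_i^V,Q_{i'}^V)\le K:=n^{2c/\rho^2}\qquad\text{for all }i,i'\in I .
\]

\emph{The pattern.} Fix $i_0\in I$. Given $V$, draw the list $\zeta^1,\dots,\zeta^\ell$ of Lemma~\ref{lem:list} from $Q_{i_0}^V$. At a position in a non-free block where the whole list agrees with the reference word, write the common symbol. Write a star everywhere else. By Lemma~\ref{lem:list}, the list contains a sample of $Q_i^V$ for any given $i$. So the pattern hosts every $Q_i$.

The symbols of a list element before block $j$ are independent of the variables drawn for that block. On a non-free block, its expected distance from $\xi_j^*$ is therefore at most $D(b)$. With $m=\lceil(10K/\rho)^2\rceil$, the expected number of stars is at most
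\[
R+\rho n+n\P(\ell>m)+m\lceil n/b\rceil D(b)\le3\rho n+1+O\big(n^{5/6+4c/\rho^2+4c+5\sqrt c}\big).
\]
This is at most $\eps n$ when $c$ is small and $n$ is large.
\end{proof}

\subsection{Conditional laws in a coupler}\label{sec:cond}
Fix a coupler. Call one of the two processes the \emph{reader} and the other the \emph{target}. Until the end of Section~\ref{sec:ref}, the letters $a$ and $b$ denote words of the reader and of the target. The reader's half of $\omega$ is denoted by $w$, and $P_w$ refers to the reader's kernel, which is either $P$ or $q$.

Let $M\ge1$ be a common memory for $\lambda$, $\O$ and the two summaries. A \emph{synchronization time} is a time at which the reader ends with $\alpha^m$, if it is $X$, or with $\eta^m$, if it is $Y$. By (C3), we can fix $m$ so large that:
\begin{itemize}
\item no synchronization time is interior to a tile;
\item at a synchronization time, the constraint fixes the last $M$ letters of both processes.
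\end{itemize}
Let $\L_0$ be the set of pairs of histories that satisfy $\C$ and for which the present is a synchronization time. Runs reach such times, and membership of $\O$ depends on the last $M$ letters. Hence $\emptyset\ne\L_0\subset\L$.

Let $N\in\NN$ and $g=\lceil\log^2N\rceil$. All asymptotics below are taken along $\NN$. From any history, the reader has a synchronization time within a bounded number of steps with probability bounded below. So with probability $1-o(1)$, uniformly in the history, any $g$ consecutive times among the next $2N$ include a synchronization time.

Suppose that $0$ is a synchronization time. An \emph{$N$-word} is a continuation $a$ of the reader such that $|a|$ is the first synchronization time $\ge N$, and consecutive synchronization times in $[0,|a|]$ are at most $g$ apart. No $N$-word is a proper prefix of another, and their total probability is $1-o(1)$.

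For $\omega\in\L_0$, let $\Lambda_\omega(a,b)$ be the probability that the run from $\omega$ begins with $(a,b)$. This is a regular function of $\omega$. By (C2),
\[
Q_\omega^a(b)=\Lambda_\omega(a,b)/P_w(a)
\]
is a probability on target words of length $|a|$.

\begin{lemma}\label{lem:cond}
For each $N$-word $a$, the interval $[1,|a|]$ can be cut into $n$ segments of lengths between $g$ and $3g$ so that $(Q^a_\omega)_{\omega\in\L_0}$ is an array, whose symbols are the target's words on the segments. Uniformly in $a$, its moduli satisfy $s=o(\log n)$ and, for each fixed $\rho>0$, $\max_{k\ge\rho n}u_k\le n^{-1/2+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
Use the first coupler, with any $q$ satisfying \eqref{eq:q} and with $Y$ as the reader. Let $\nu_1,\nu_2$ be ergodic compatible laws. For $j=1,2$, choose an $X$-history ending with $\alpha^{k_0}$ from which the chain almost surely has the word frequencies of $\nu_j$. Together with the zero $Y$-history, it forms an element of $\L$.

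Couple the two runs so that they have the same $Y$-word up to the first synchronization time. From there, they can be given the same $N$-word with probability $1-o(1)$. By Lemmas~\ref{lem:two} and~\ref{lem:cond}, the corresponding $X$-words can be coupled with at most $3gD(n)=o(N)$ disagreements on average. So $\nu_1$ and $\nu_2$ have the same word frequencies.
\end{proof}

\section{The refinement step}\label{sec:ref}
We now prove Proposition~\ref{prop:refine}, with the reader as the certifying process. The plan is to attach to a long block a \emph{label} that describes most of the target. There will be far fewer labels than words of the reader. The following form of the marriage lemma will then make the label a function of the reader's word, outside a set of small probability.

\begin{lemma}\label{lem:mar}
Let $\kappa$ be a stochastic matrix from a finite set $\A$ to a finite set $\K$. Let $w\mapsto P_w(a)$, $a\in\A$, be positive regular functions on a closed set of histories. There are stochastic matrices $\kappa_w$ with regular entries such that:
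\begin{itemize}
\item[\rm(i)] $\kappa_w(c|a)>0$ implies $\kappa(c|a)>0$;
\item[\rm(ii)] $\sum_aP_w(a)\kappa_w(c|a)=\sum_aP_w(a)\kappa(c|a)$ for every $c\in\K$;
\item[\rm(iii)] at most $2|\K|$ rows of $\kappa_w$ are not point masses.
\end{itemize}
\end{lemma}

Fix a loose coupler and $\eps\in(0,1/7)$. By Lemma~\ref{lem:thin}, we may enlarge the target's summary so that it reveals the current letter with stationary probability at least $1-\eps$, and still has entropy less than $h$. The relation $\R$ ignores the added information. Choose $\gamma>0$ so that both summaries have entropy at most $h-4\gamma$. Define $M$, the synchronization times and $\L_0$ as in Section~\ref{sec:cond}. We next choose $\delta\in(0,\eps)$ small, and then $N\in\NN$ large.

\subsection{Recoupling one block}
After a synchronization time, the summarized words $\bar a$ and $\bar b$ depend only on $a$ and $b$, because the preceding $M$ letters are fixed.

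\medskip\noindent\textbf{Step 1: good words.}
Let $\T$ and $\T'$ be the sets given by Lemma~\ref{lem:typ} for the reader and for the target. Each has at most $e^{(h-3\gamma)N}$ elements. Call an $N$-word $a$ \emph{good} if $\bar a_{1:N}\in\T$ and
\begin{equation}\label{eq:small}
P_w(a)\le e^{-(h-\gamma)N}
\end{equation}
for every history $w$ at a synchronization time. Let $\A$ be the set of good words. Changing $w$ alters $P_w(a_{1:N})$ by a factor at most $\prod_{k\le N}(1+v_k)=e^{o(N)}$. Lemma~\ref{lem:typ} therefore gives $\sum_{a\in\A}P_w(a)=1-o(1)$, uniformly in $w$.

\medskip\noindent\textbf{Step 2: patterns.}
By Lemma~\ref{lem:cond} and Proposition~\ref{prop:all}, for each $a\in\A$ one random pattern hosts all the laws $Q^a_\omega$. Spelled out letter by letter, it can be taken to have at most $\eps\delta N/M$ stars on average. Let $\Gamma^a_\omega(b,\sigma)$ be a hosting coupling of $Q_\omega^a$ with this pattern $\sigma$.

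We make the dependence on $\omega$ regular. Partition $\L_0$ into finitely many cylinders, each with a representative $\omega^\circ$, on which $Q_\omega^a\ge(1-\eps/2)Q^a_{\omega^\circ}$ for all $a\in\A$. Put
\[
\Lambda_\omega(a,b,\sigma)=P_w(a)\Big[(1-\eps)\Gamma^a_{\omega^\circ}(b,\sigma)+\big(Q^a_\omega(b)-(1-\eps)Q^a_{\omega^\circ}(b)\big)\1_{\{\sigma\text{ is all stars}\}}\Big].
\]
This is regular in $\omega$, and its sum over $\sigma$ is $\Lambda_\omega(a,b)$. The word $b$ still agrees with $\sigma$ off the stars, and the conditional law of $\sigma$ given $a$ does not depend on $\omega$.

\medskip\noindent\textbf{Step 3: labels.}
Given $(a,\sigma)$, let $J$ be the set of $t\in[1,|a|]$ such that $\sigma$ has a star in $(t-M,t]$. The pattern determines $\bar b_t$ for $t\notin J$. Call $(a,\sigma)$ \emph{informative} if $|J|\le\delta N$ and these values of $\bar b$ agree, on $[1,N]\setminus J$, with some word of $\T'$. If it is not informative, replace $J$ by $[1,|a|]$. In both cases, define the label
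\[
c=\big(|a|,\ J,\ (\bar b_t)_{t\notin J},\ (\bar a_t)_{t\in J}\big).
\]
Replacing $\sigma$ by $c$ gives regular weights $\Lambda_\omega(a,b,c)$. They satisfy
\[
\sum_b\Lambda_\omega(a,b,c)=P_w(a)\,\kappa(c|a),
\]
where the stochastic matrix $\kappa$ does not depend on $\omega$. Let $\K$ be the set of labels of positive weight.

Uninformative labels have total weight at most $2\eps+o(1)$. One $\eps$ comes from the added all-star pattern, and the other from Markov's inequality for $|J|$. The $o(1)$ bounds the probability that $\bar b_{1:N}\notin\T'$, by (C2) and Lemma~\ref{lem:typ}.

If $B$ bounds the number of values of the two summaries, then
\begin{equation}\label{eq:count}
|\K|\le g\,|\T|\,B^g+g\,|\T'|\,B^{g+\delta N}\sum_{i\le\delta N}\binom{2N}{i}\le e^{(h-2\gamma)N}
\end{equation}
for $\delta$ small in terms of $\gamma$ and $B$, and $N$ large.

\medskip\noindent\textbf{Step 4: the new block law.}
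Take $\kappa_w$ from Lemma~\ref{lem:mar}, and put
\[
\Lambda_\omega(b|c)=\frac{\sum_a\Lambda_\omega(a,b,c)}{\sum_aP_w(a)\kappa(c|a)},\qquad
\Lambda'_\omega(a,b)=\sum_{c\in\K}P_w(a)\,\kappa_w(c|a)\,\Lambda_\omega(b|c).
\]
These weights are regular. By Lemma~\ref{lem:mar}(ii), $\Lambda'_\omega$ has the same two marginals as the restriction of $\Lambda_\omega$ to good words.

\medskip\noindent\textbf{Claim 1: if $\Lambda'_\omega(a,b)>0$, then $\omega(a,b)\in\L$.}
Choose $c$ with $\kappa_w(c|a)\Lambda_\omega(b|c)>0$. There are words $a^*$ and $b^*$ such that $\Lambda_\omega(a,b^*,c)>0$ and $\Lambda_\omega(a^*,b,c)>0$. Both $(a,b^*)$ and $(a^*,b)$ are finite runs from $\omega$, so they satisfy $\C$.

For $t\in J$, the label gives $\bar a_t=\bar a^*_t$. For $t\notin J$, it gives $\bar b_t=\bar b^*_t$. In either case $(\bar a_t,\bar b_t)\in\R$. Since $a$ ends at a synchronization time, $\omega(a,b)\in\L_0\subset\L$. \qed

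\medskip
Call $a\in\A$ \emph{decodable after} $w$ if $\kappa_w(\cdot|a)$ is a point mass at an informative label. In that case $\Lambda'_\omega$ charges only words $b$ for which $\bar b$ agrees with this label off $J$. By \eqref{eq:small}, \eqref{eq:count} and Lemma~\ref{lem:mar}(iii), the rows that are not point masses have total weight at most $2e^{-\gamma N}$. The weight of each label is unchanged. Hence, for $\omega\in\L_0$,
\begin{equation}\label{eq:dec}
\sum_{a\text{ decodable after }w}P_w(a)\ge1-2\eps-o(1).
\end{equation}
By regularity, decodability and the decoded label depend on finitely many letters of $w$.

\subsection{The new coupler}

\noindent\textbf{Step 5: where blocks start.}
Let $r$ bound the length of the old tiles, and put $N'=N+2g+r$. Choose a \emph{marker}: a word of the reader, of stationary probability at most $\eps/(2N')$, that does not occur in the reader's two periodic sequences. These are $\alpha^\infty$ and $\beta^\infty$ for $X$, and $0^\infty$ and $\eta^\infty$ for $Y$. Such a word exists because the entropy is positive.

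A time is a \emph{slot} if the time elapsed since the end of the last marker belongs to $\{N',2N',\dots,j_0N'\}$. Slots are at least $N'$ apart. For $j_0=\infty$, a gap of length $\ell$ between markers contains at least $\ell/N'-1$ slots, so slots have density at least $(1-\eps/2)/N'$. Fix a finite $j_0$ for which their density is at least $(1-\eps)/N'$.

For each slot $t$, the first synchronization time in $[t,t+g]$, if there is one, is a \emph{start time}. Start times are determined by finitely many past letters of the reader. They are at least $N+g+r$ apart.

\medskip\noindent\textbf{Step 6: tiles.}
If the present is not a start time, put $\lambda'(\cdot|\omega)=\lambda(\cdot|\omega)$. At a start time, run $\lambda$ until the reader's word is no longer a proper prefix of a good word, and regard the result as one tile. Its length is at most $N+g+r$.

Good words end at synchronization times, which are never interior to an old tile. So this tile has a good prefix only if its whole reader's word is good. The part of its law carried by good words is $\Lambda_\omega$. Replace that part by $\Lambda'_\omega$, and call the resulting law $\lambda'(\cdot|\omega)$.

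\medskip\noindent\textbf{Step 7: the constraint.}
The \emph{current word} of a reader's history is the word read since the last start time strictly before the present, if there is one. Define a summary $D$ as follows. If the current word is decodable after the history that precedes it, then $D$ is its label. Otherwise $D$ is blank. Apply Lemma~\ref{lem:thin} to the reader's summary and to $D$, with a set $Z$ of probability at most $\eps/(2N)$.

The constraint $\C'$ consists of $\C$ and one new rule:
\begin{quote}
if the reader's history is not in $Z$ and $D$ is a label $c$, then the last $|a|$ values of the target's summary agree with $c$ off $J$.
\end{quote}
The reader's new summary is the one given by Lemma~\ref{lem:thin}. The target's new summary lists the last $N+g$ values of its old one, which does not change the entropy. So both entropies are less than $h$.

Let $\L'$ be the set of $\omega\in\L$ that satisfy $\C'$ and whose current word, if any, is not a proper prefix of a good word. The last condition is clopen.

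\subsection{Correctness}

\noindent\textbf{Claim 2: $(\C',\L',\lambda')$ is a coupler.}
Runs contain arbitrarily many consecutive copies of $\alpha$, and $\L$ is closed. So $\L$ contains the periodic pair $(\alpha^\infty,0^\infty)$. This pair has no marker, and hence lies in $\L'$.

\emph{Condition} (C1). The entries of $\lambda'$ are regular. Let $\omega\in\L'$ and $\lambda'(\tau|\omega)>0$. Then $\omega\tau\in\L$, by (C1) for $\lambda$ and by Claim~1. No start time is interior to $\tau$. For an old tile, this is because start times are synchronization times. For a new tile, it follows from their spacing.

If the present is not a start time, no strict extension of the current word is good or a proper prefix of a good word. So $D$ is blank throughout $\tau$, and $\omega\tau\in\L'$. At a start time, $D$ can be non-blank only at the end of $\tau$, where the new rule holds by Step~4. The stopping rule of Step~6 then gives $\omega\tau\in\L'$.

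\emph{Condition} (C2). Each $\lambda'(\cdot|\omega)$ has the same marginals as a stopped run of $\lambda$. So it satisfies \eqref{eq:local} for both processes.

\emph{Condition} (C3). At a time interior to a new tile, the reader has a marker within a bounded distance in its past. On the other hand, suppose that $X$ ends with $\alpha^m$ or $Y$ ends with $\eta^m$. By \eqref{eq:force}, the reader then ends with a long stretch of one of its two periodic sequences, and these contain no marker. For large $m$ the two situations are incompatible. \qed

\medskip\noindent\textbf{Claim 3: under $\C'$, the reader certifies the target's letter at time $0$ with probability at least $1-7\eps$.}
Take a stationary coupling that satisfies $\C'$; one exists by Claim~2. Its pair of histories at any start time lies in $\L_0$. Given the reader's past at a slot, a start time follows within $g$ steps with probability $1-o(1)$. By \eqref{eq:dec}, a decodable word then follows with probability at least $1-2\eps-o(1)$. Its label gives the target's summary at $(1-\delta)N$ positions or more.

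Blocks that follow different slots are disjoint. By stationarity, time $0$ is such a position with probability at least
\[
\frac{1-\eps}{N'}\,\big(1-2\eps-o(1)\big)(1-\delta)N\ge1-5\eps .
\]
The probability that the history at the end of its block lies in $Z$ is at most $2N\cdot\eps/(2N)=\eps$. Otherwise $\C'$ determines the target's summary at time $0$ from finitely many letters of the reader. That summary reveals the target's letter, except on an event of probability at most $\eps$. \qed

\medskip
Since $\eps$ was arbitrary and either process could be the reader, Proposition~\ref{prop:refine} is proved, and with it Theorem~\ref{thm}.

\section{Example: a self-repelling sequence with long memory}\label{sec:ex}
Let $G=\{1,2,3\}$, let $\theta>0$ be arbitrary, let $3/2<\sigma<2$, and put
\[
P(a|w)\ \propto\ \1_{\{a\ne w_{-1}\}}\exp\Big(-\theta\sum_{k\ge2}k^{-\sigma}\1_{\{w_{-k}=a\}}\Big).
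\]
Each letter is forbidden after some history, so the Harris condition fails. The rates $v_k$ are of order $k^{1-\sigma}$, so the continuity condition of \cite{CFF} fails as well.

The chain is not even $\psi$-mixing. Compare the histories $w=\dots1212$ and $w'=\dots312312$. Along a continuation that alternates between $1$ and $2$, the transition probability at a large time $t$ is greater from $w'$ than from $w$, by a factor at least $1+ct^{1-\sigma}$. Hence, however long a gap is left after time $0$, the ratio of the probabilities of alternating for $n$ further steps tends to infinity with $n$.

Nevertheless $\sum v_k^2<\infty$. By Theorem~\ref{thm}, the chain is finitarily isomorphic to an i.i.d.\ process, for every value of $\theta$.

The exponent $1/2$ in the theorem is optimal. For every $p>2$, there is a positive kernel with $\sum v_k^p<\infty$, and hence $v_k=o(k^{-1/p})$, that has several compatible stationary laws \cite{BHS}. None of these laws is a finitary image of an i.i.d.\ process, because for a positive continuous kernel such a law must be the only compatible one \cite{GT}.

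Two questions are left open. First, each refinement multiplies the continuity rates by a constant, so the proof does not reach rates $c/\sqrt k$, for which uniqueness holds when $c<2$ \cite{BCJO}. Second, we prove that the algorithms stop almost surely, but obtain no useful bound on their running time, and they read the source on both sides of time $0$. Some inefficiency is unavoidable: even between i.i.d.\ processes, a finitary isomorphism and its inverse cannot in general both have finite expected coding length \cite{Parry}.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:thin}}
Assume $\eps<1$, and let $T$ be the shift. Rokhlin's lemma gives sets $Z_i$ with $\nu(Z_i)\to\eps/2$ and $\nu(Z_i\triangle TZ_i)\to0$. After approximation and a shift, we may take them to be clopen sets of histories. By the mean ergodic theorem, $Z_i$ is asymptotically independent of any fixed event.

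Let $\pi_i$ be the summary built from $Z_i$, and fix $m$. With probability tending to $1$, the histories at times $1,\dots,m$ are all in $Z_i$ or all outside it. So the law of $m$ consecutive values of $\pi_i$ converges to a mixture of those for $\pi$ and for $(\pi,D)$, with weights $\eps/2$ and $1-\eps/2$. Writing $H_m$ for the entropy of $m$ consecutive values, we get
\[
\limsup_ih(\pi_i)\le\frac1m\Big[\log2+\frac\eps2H_m(\pi)+\Big(1-\frac\eps2\Big)H_m(\pi,D)\Big].
\]
As $m\to\infty$, the right side tends to at most $\frac\eps2h(\pi)+(1-\frac\eps2)h<h$. \qed

\subsection*{Proof of Lemma~\ref{lem:typ}}
We follow Breiman \cite{Breiman}. Let $f$ be continuous with $\nu(f)=0$, and let $W_t$ be the history at time $t$. By compactness and uniqueness, $\sum_{t\le N}\E_wf(W_t)=o(N)$ uniformly in $w$. The Markov property then gives $\E_w(\sum_{t\le N}f(W_t))^2=o(N^2)$ uniformly. So the weak law of large numbers holds uniformly in $w$ for all continuous functions.

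Applied to $-\log P(w_{-1}|w_{<-1})$, this gives the bound on $P_w(X_{1:N})$. Next choose a positive finite-order Markov law for the summarized process, with cross-entropy rate less than $h(\pi)+\gamma$. Let $\T_N$ be the set of words to which it gives probability at least $e^{-(h(\pi)+\gamma)N}$. The same law of large numbers shows that $\bar X_{1:N}\in\T_N$ with probability tending to $1$. \qed

\subsection*{Proof of Lemma~\ref{lem:anchor}}
Call tiles of the first kind \emph{special}. A special tile begins just after a letter $o$, and $o$ occurs in $\alpha$ only at the end. So $X$ cannot end with $\alpha$ at an interior time. Every time at which $X$ ends with $\alpha^{k_0}$ therefore begins a special tile. Following $\phi$ from $o$ does not produce $\alpha$. So if the $X$-word of that tile is $\alpha$, its $Y$-word is $0^p$. This proves the statements about $\alpha$.

Now suppose that $Y$ reads $\eta^{m+1}$, $m\ge0$, from time $1$ on, and put $n=(k_0+1)p$. Up to time $n$, the process $X$ follows $\phi$, whichever tiles are used. The word $\alpha^{k_0}$ contains at least $k_0-1=L+1$ steps that do not follow $\phi$. So no special tile begins at a time in $[k_0p,n]$, and a tile ends at time $n$.

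By induction, from then on the last $k_0p$ letters of $X$ contain at most $L$ steps that do not follow $\phi$. So no further tile is special. The letters $L,\dots,1$ bring $X$ to $o$ at the end of the first copy of $\eta$. Each later copy starts from $o$ and produces the same word $\beta$. \qed

\subsection*{Proof of Lemma~\ref{lem:two}}
Let $W$ denote the Wasserstein distance for the Hamming metric. Consider stretches of at most $2^j$ symbols following a prefix. Let $D_j$ be the supremum of $W$ between two conditional laws of the same stretch. Let $\sigma_j$ be the supremum of the standard deviations of $1$-Lipschitz functions under such laws. Set $s_k=0$ for $k\ge n$, and put
\[
t_i=\sum_{k=2^i-1}^{2^{i+1}-2}s_k,\qquad x_i=e^{t_i+\sqrt{t_i}},\qquad c_i=(x_i-1)\sigma_i .
\]

\emph{One scale.} Suppose that two prefixes agree to depth $2^i-1$. The laws $\mu,\mu'$ of the next $2^i$ or fewer symbols satisfy $\chi(\mu,\mu')\le e^{t_i}$. Kantorovich duality and the Cauchy--Schwarz inequality give
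\[
W(\mu,\mu')\le\sqrt{e^{t_i}-1}\,\sigma_i\le c_i .
\]
By Jensen's inequality, $\sum\sqrt{\mu\mu'}\ge e^{-t_i/2}$. Hence
\[
\sum\mu\wedge\mu'\ge1-\sqrt{1-e^{-t_i}}\ge1/x_i .
\]
Since $W$ depends only on $\mu-\mu'$, some optimal coupling leaves $\mu\wedge\mu'$ on the diagonal.

\emph{Distances.} Fix $j$. For $i\le j$, define $d_i$ like $D_j$, but only over prefixes that agree to depth $2^i-1$. Then $d_i\le d_0=D_j$ and $d_j\le c_j$. Use the coupling above on the first $2^i$ symbols. If they coincide, the prefixes agree to depth $2^{i+1}-1$. Therefore
\[
d_i\le c_i+x_i^{-1}d_{i+1}+(1-x_i^{-1})d_0,\qquad\text{that is,}\qquad d_0-d_{i+1}\le x_i(d_0-d_i+c_i).
\]
Define $E_0=0$ and $E_{i+1}=x_i(E_i+c_i)$. It follows that $D_j\le E_j+c_j\le E_{j+1}$.

\emph{Variances.} Let $F(\xi,\xi')$ be $1$-Lipschitz, where $\xi$ and $\xi'$ are consecutive stretches of at most $2^j$ symbols. Its conditional variance given $\xi$ is at most $\sigma_j^2$. In $\E[F|\xi]$, replace the conditional law of $\xi'$ by its law given one fixed value of $\xi$. This produces a $1$-Lipschitz function of $\xi$, with an error at most $D_j$. Thus
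\[
\sigma_{j+1}\le\sqrt{\sigma_j^2+(\sigma_j+D_j)^2}\le\sqrt2\,\sigma_j+E_j+c_j .
\]

\emph{Conclusion.} Put $V_j=\sigma_j+3E_j$. Using $x^4-1\ge4x(x-1)$ for $x\ge1$, and $3\sqrt2\ge4$, we obtain
\[
V_{j+1}\le\sqrt2\,\sigma_j+4x_j\big(E_j+(x_j-1)\sigma_j\big)\le\sqrt2\,x_j^4V_j .
\]
Now $V_0\le1$ and $\sum_{i\le j}\log x_i\le s+\sqrt{(j+1)s}$. Therefore
\[
D_j\le V_{j+1}\le2^{(j+1)/2}\exp\big(4s+4\sqrt{(j+1)s}\big).
\]
Take $j=\lceil\log_2m\rceil$. \qed

\subsection*{Proof of Lemma~\ref{lem:list}}
The function $1-\sqrt{1-z}$ generates a law on the positive integers, known as Sibuya's law. Put $j=\lceil2K\rceil+2\le5K$, and let $\ell$ have generating function $(1-\sqrt{1-z})^j$. Taking $z=1-1/m$ gives $(1-e^{-1})\P(\ell>m)\le j/\sqrt m$, which proves the tail bound.

By the weighted form of Hall's theorem (see \cite{Art}), an element of law $\mu'$ can be selected from a random non-empty subset of a finite set if and only if, for every $A$, the subset lies in $A$ with probability at most $\mu'(A)$. With $u=\sqrt{1-\mu(A)}$, we must show that $(1-u)^j\le\mu'(A)$. The Cauchy--Schwarz inequality gives two bounds:
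\[
\mu'(A)\ge1-\sqrt K\,u,\qquad\mu'(A)\ge\mu(A)^2/K .
\]
If $u\le1/(2\sqrt K)$, then $(1-u)^j\le(1+ju)^{-1}\le1-\sqrt K\,u$, because $j\ge2\sqrt K$. Otherwise,
\[
(1-u)^j\le(1-u)^2e^{-2Ku}\le\mu(A)^2e^{-\sqrt K}\le\mu(A)^2/K .
\]
This proves the lemma. \qed

\subsection*{Proof of Lemma~\ref{lem:cond}}
End each segment at the first synchronization time that gives it length at least $g$. Merge a final piece shorter than $g$ with its predecessor.

On the event that the reader begins with $a$, every segment ends at the end of a tile. So $Q^a_\omega$ factorizes into the conditional laws of the successive segments. Each segment is preceded by the same $M$ letters in both processes. The support of its conditional law therefore depends neither on $\omega$ nor on the earlier segments, and we have an array.

Within a segment, condition on the reader's word. The probability of a sequence of tiles is then a product of factors
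\[
\lambda(\tau|\omega')\big/P_{w'}(\text{reader's word of }\tau),
\]
where $\omega'$ is the current pair of histories. These factors are transition probabilities, by \eqref{eq:local} and because no tile passes the end of the segment.

Consider two prefixes that agree to depth $k$, followed by the same $t$ letters of the next segment. The pairs of histories then share their last $M+kg+t$ letters. By regularity, the two transition probabilities are within a factor $1+Cv_{kg+t+1}$ of each other, with $C$ independent of $a$ and $N$. Their $\chi$ is thus at most $1+C^2v_{kg+t+1}^2$. Each $t<3g$ occurs at most once along a sequence of tiles. Backward induction on $t$, followed by forgetting the tile boundaries, gives the moduli
\[
s_k=C^2\sum_{t=1}^{3g}v_{kg+t}^2,\qquad u_k=3Cg\,v_{kg+1}.
\]
Since $N/(3g)\le n\le N/g+1$, we have $s\le3C^2S(2N)=o(\log n)$. For $k\ge\rho n$, we have $u_k\le3C\sqrt{gS(2N)/k}\le n^{-1/2+o(1)}$. \qed

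\subsection*{Proof of Lemma~\ref{lem:mar}}
Let $V_a\subset\mathbb R^\K$ be the space of zero-sum vectors carried by the support of $\kappa(\cdot|a)$. Choose $F\subset\A$ with $|F|\le|\K|$ and $\sum_{a\in F}V_a=\sum_{a\in\A}V_a$.

Fix a history $w^\circ$. Consider the stochastic matrices from $\A\setminus F$ to $\K$ that are carried by the support of $\kappa$ and that send the weights $(P_{w^\circ}(a))_{a\notin F}$ to the same vector as $\kappa$ does. They form a non-empty polytope, defined by non-negativity and $|\A\setminus F|+|\K|$ equations. An extreme point $\kappa^\circ$ has at most that many non-zero entries. So at most $|\K|$ of its rows are not point masses.

The defect
\[
d_w=\sum_{a\notin F}P_w(a)\big(\kappa(\cdot|a)-\kappa^\circ(\cdot|a)\big)
\]
lies in $\sum_{a\in F}V_a$ and vanishes at $w^\circ$. Write $d_w=\sum_{a\in F}\Delta_w(a)$, with $\Delta_w(a)\in V_a$ depending linearly on $d_w$. Put
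\[
\kappa_w(\cdot|a)=
\begin{cases}
\kappa^\circ(\cdot|a)&\text{if }a\notin F,\\
\kappa(\cdot|a)+\Delta_w(a)/P_w(a)&\text{if }a\in F.
\end{cases}
\]
On a small cylinder around $w^\circ$, the rows indexed by $F$ stay positive on the support of $\kappa$. There the entries are regular and (i)--(iii) hold. By compactness, finitely many such cylinders cover the set of histories. Glue the solutions along a clopen partition subordinate to this cover. \qed

\end{document}
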